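# A Constant-Approximate Clock Auction for Budget-Feasible Procurement with Subadditive Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buyer with a budget hires among $n$ agents with private costs, and learns about these costs only by making offers that are accepted or rejected. We give a randomized descending clock auction with a constant approximation ratio for every subadditive valuation. The best published ratio for clock auctions was $O(\log n/\log\log n)$, and a constant ratio with sealed bids was obtained only recently. Our auction makes $O(\log n)$ offers to each agent, and we prove that every constant-approximate clock auction needs $\Omega(\log n)$.

The upper bound follows from a theorem about arbitrary set functions. A prior-free clock auction earns, up to any $\varepsilon>0$, the expected surplus of a buyer who knows all costs but meets only a random $1/16$ of the agents and pays a constant multiple of each cost. The proof bounds the information that the auction uses when it decides whose prices not to lower.

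## 1 Introduction

In budget-feasible procurement, introduced by Singer [22], each agent $i$ of a set $\mathcal N$ offers a service at a private cost $c_i$. A buyer with a public valuation $f:2^{\mathcal N}\to\mathbb R_{\ge0}$ wants a valuable set of agents and can pay at most $B$ in total. A truthful mechanism is compared with $\mathrm{OPT}$, the largest value of a set of total cost at most $B$.

If agents submit bids, constant approximation ratios are known for submodular [22, 11] and XOS valuations [6]. The subadditive case was raised by Dobzinski, Papadimitriou and Singer [13] in 2011 and was settled, with a constant ratio, by Anagnostides et al. [1] in 2026.

Bidding requires agents to disclose their costs and to trust the computation of their payments. It is much simpler to quote a price and let the agent accept or leave. Badanidiyuru, Kleinberg and Singer [3] asked, in the online setting, whether this simplicity costs more than a constant factor. Charalampopoulos, Fotakis, Patsilinakos and Tolias [9] proved that it does not for monotone submodular valuations and random arrivals, where a single offer to each agent suffices.

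For XOS valuations, no online mechanism is constant-competitive, even with bids [10]. So beyond submodular valuations, a constant ratio must be sought offline. The standard offline mechanisms based on accept/reject responses are *clock auctions* [18]. The offers to each agent can only decrease, and an agent who rejects leaves for good. Like posted prices, these auctions are obviously truthful [15].

For subadditive valuations, the best published clock auction has ratio $O(\log n/\log\log n)$ [4]. This leaves open whether prices can match bids for the whole class of complement-free valuations.

### 1.1 Contribution and General Approach

We show that they can.

**Theorem 1.** *There is a randomized budget-feasible clock auction that is $O(1)$-approximate for every subadditive valuation and makes $O(\log n)$ offers to each agent.*

The auction uses no prior and never exceeds the budget. The valuation need not be monotone, and the winners may be subject to any additional downward-closed constraint. The number of offers is asymptotically optimal, already for XOS valuations (Theorem 3). The result concerns information and incentives: the buyer's computation takes exponential time, and we have not optimized the constant.

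Theorem 1 is derived from a statement that needs no subadditivity. The buyer's *surplus* is the value of the winners minus their payments.

**Theorem 2.** *Let $w:2^{\mathcal N}\to\mathbb R$ be any function with $w(\emptyset)=0$, and let $\varepsilon>0$. There is a randomized clock auction whose expected surplus, for every cost vector $c$, is at least*
$$\mathbb E_R\Big[\max_{S\subseteq R}\Big(w(S)-128\sum_{i\in S}c_i\Big)\Big]-\varepsilon,$$
*where $R$ contains each agent independently with probability $1/16$.*

For example, suppose the buyer needs a set from an arbitrary family, such as the paths between two nodes of a network, and otherwise pays a fixed penalty. Then the auction's expected outlay is at most $\varepsilon$ plus $128$ times the expected optimal outlay in the thinned market $R$.

The difficulty is that a clock auction learns an agent's cost by losing the agent. A good solution may combine a few expensive agents with many cheap ones, over $\log n$ cost scales. As the price falls, the buyer must decide which expensive agents to spare before knowing which cheap agents exist. Our approach has three parts.

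**Scouts.** We give up a random half of the agents, the *scouts*, and learn their costs. They stand in for the cheap agents whom the clock has not yet reached.

**Nearly random batches.** In each round we offer the next price to a batch of the other agents. The batch is random, but biased to spare agents who combine well with the scouts. Sparing $s$ specified agents costs only $s$ bits of relative entropy.

**Paying for the bias.** A biased choice may fit the scouts and fail on the other agents. We show that at price $x$, each bit of bias loses only $O(x)$ in surplus. Prices fall geometrically, so the cost of sparing an agent in all later rounds is at most that agent's own price.

The comparisons between scouts and other agents lose no factor in value or in sampling rate. This matters because we apply them in each of $\Theta(\log n)$ rounds.

### 1.2 Related Work

For subadditive valuations with bids, the approximation ratio went from $O(\log^2 n)$ [13] to $O(\log n/\log\log n)$ [6], then to $O(\log\log n)$ [20], and finally to $O(1)$ [1]. The last result holds in polynomial time with demand queries, which we do not achieve.

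Balkanski et al. [4] designed deterministic budget-feasible clock auctions, with constant ratios for submodular valuations and the subadditive bound stated above. Han et al. [14] improved the submodular constants. Posted-price procurement was studied with priors in [5] and with random arrivals in [3, 9, 10].

Deng et al. [12] studied descending auctions for maximizing submodular value minus cost. Overpayment when buying a feasible set is the subject of frugal mechanism design [2]. Comparing a simple auction with a benchmark in a smaller market goes back to Bulow and Klemperer [8].

Several of our tools are borrowed. Batches are drawn as in the exponential mechanism of McSherry and Talwar [17], and selection bias is bounded by relative entropy as in Russo and Zou [21]. Lemma 1 is modeled on Maurey's property $(\tau)$ [16]. Lemma 2 is a one-sided form of reverse hypercontractivity [7, 19]. We prove both lemmas in the form needed here. The estimation of $\mathrm{OPT}$ from a random half of the agents follows Bei et al. [6].

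## 2 Model, Definitions and Preliminaries

Let $\mathcal N=\{1,\dots,n\}$, let $B>0$, and write $y(S)=\sum_{i\in S}y_i$ for a vector $y$. Costs are nonnegative. A valuation $f$ is nonnegative and has $f(\emptyset)=0$. It is *subadditive* if $f(S\cup T)\le f(S)+f(T)$ for all $S,T$. It is *XOS* if it is a maximum of nonnegative additive functions, which implies subadditivity.

*Clock Auctions.* A clock auction makes a sequence of offers, each determined by earlier responses and its random seed. The offers to any one agent are non-increasing. Agent $i$ accepts an offer if it is at least $c_i$, and otherwise leaves.

The *standing price* $p_i$ is the last offer to $i$. We set $p_i=\infty$ if $i$ has left or has had no offer. At the end, the auction hires some agents with finite standing prices and pays them those prices. For every fixed seed, the auction is individually rational and obviously truthful [15, 18].

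The auction is *budget-feasible* if it always pays at most $B$. It is *$\alpha$-approximate* if the expected value of the winners is at least $\mathrm{OPT}/\alpha$ for every cost vector.

*The Price Ladder.* Given $x_1>0$ and an integer $L\ge1$, let $x_\ell=64^{1-\ell}x_1$ for $0\le\ell\le L$, and let $N_\ell=\{i:c_i\le x_\ell\}$. The *rounded cost* $\hat c_i$ is the smallest of $x_1,\dots,x_L$ that is at least $c_i$, or $\infty$ if there is none. Offering $x_1,x_2,\dots$ in turn reveals $\hat c_i$. If $c_i\le x_1$, then
$$\hat c_i\le 64c_i+x_L. \tag{1}$$

*Exponential Means.* For a bounded random variable $X$ and $\lambda\ne0$, let
$$M_\lambda[X]=\lambda^{-1}\ln\mathbb E\,e^{\lambda X}.$$
This mean is monotone and commutes with adding a constant. Over independent variables, it can be taken one variable at a time. A superscript indicates which variables are averaged. We write $\mathrm{KL}$ for relative entropy, with natural logarithms.

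**Fact 1.** *Let $\lambda,\tau>0$, and let all functions below be bounded.*

(a) *If $M_\lambda[X]\le M_{-\lambda}[X']$, then $\mathbb E\,e^{\lambda(X-X')/2}\le1$, however $X$ and $X'$ are correlated.*

(b) *For distributions $\mu$ and $\nu$, we have $\mathbb E_\mu X\le\tau\,\mathrm{KL}(\mu\|\nu)+\tau\ln\mathbb E_\nu e^{X/\tau}$. Equality holds when $d\mu/d\nu$ is proportional to $e^{X/\tau}$.*

(c) *For independent $s$ and $t$, we have $M^s_{2\lambda}M^t_{-\lambda}[h(s,t)]\le M^t_{-\lambda}M^s_{2\lambda}[h(s,t)]$.*

Part (a) is the Cauchy–Schwarz inequality, and (b) is the Gibbs variational principle. Part (c) is Jensen's inequality for the concave power mean $X\mapsto(\mathbb E_t X^{-1/2})^{-2}$, applied to $X=e^{2\lambda h}$.

We call $g:[0,\infty]^W\to\mathbb R$ *regular* if it is bounded, non-decreasing, and $1$-Lipschitz in each coordinate over the finite values of that coordinate. Averaging out some coordinates with $M_\lambda$ preserves regularity.

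## 3 A Logarithmic Lower Bound on the Number of Offers

One offer per agent suffices for monotone submodular valuations [9]. We first show that XOS valuations require logarithmically many, even offline.

**Theorem 3.** *For every $\alpha\ge1$ there is a $\delta>0$ such that, for all large $n$, some XOS valuation on $n$ agents has the following property. No randomized budget-feasible clock auction that makes at most $\delta\log n$ offers to each agent is $\alpha$-approximate.*

*Proof sketch.* We draw costs independently from a geometric sequence of scales, with lower scales being rarer. The valuation has one term for each of $\Theta(\log n)$ scales. A term is large only if the buyer hires many agents from one member of an exponentially large random family of sets.

To find a set with enough affordable members, the auction must test a constant fraction of the relevant agents at a price of the right scale. With at most $\delta\log n$ offers per agent, it can do so for only a small fraction of the scales. The full proof is in Appendix A. ∎

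## 4 The Clock Auction: Building Blocks and Outline of the Analysis

Throughout Sections 4 to 7, fix a function $w:2^{\mathcal N}\to\mathbb R$, a price ladder and a cost vector. For $y\in[0,\infty]^{\mathcal N}$, define the *net cost*
$$\Phi(y)=\min_{S\subseteq\mathcal N}\big(y(S)-w(S)\big).$$
Thus $-\Phi(y)$ is the best surplus at prices $y$. The function $\Phi$ is regular.

The auction uses scouts $G$ and two teams $T_0,T_1$ that receive offers in alternate rounds. We write $T_\ell$ for $T_{\ell\bmod2}$. An agent who leaves still belongs to its team and may be placed in a batch, but receives no further offers. The estimate $\Psi_\ell$ used below is defined in Section 4.1.

> **Mechanism 1: SurplusClock**
>
> 1. Independently place each agent in $G$, $T_0$ or $T_1$, with probabilities $1/2$, $1/4$ and $1/4$.
> 2. Learn $\hat c_i$ for every $i\in G$. Set $p_i=\infty$ for all agents.
> 3. Let $P_1$ be a uniformly random subset of $T_1$.
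> 4. For rounds $\ell=1,\dots,L$:
>    - Offer $x_\ell$ to every agent of the batch $P_\ell$ who has not left, and update $p$.
>    - If $\ell<L$, choose $P_{\ell+1}=P\subseteq T_{\ell+1}$ with probability proportional to $\exp\big(-\Psi_\ell(P)/(66x_\ell)\big)$.
> 5. Return the prices $p$.

Each agent receives at most $L$ offers. Our goal is the following guarantee.

**Proposition 1.** *Let $R$ contain each agent independently with probability $1/16$. The prices returned by SurplusClock satisfy*
$$\mathbb E\max_S\big(w(S)-p(S)\big)\ \ge\ \mathbb E\max_{S\subseteq R}\big(w(S)-2\hat c(S)\big).$$

### 4.1 Virtual Prices and the Estimate

A *noise variable* equals $0$ with probability $1/2$ and is otherwise uniform on $[0,2]$. Give each agent two independent noise variables $\xi_i,\xi_i'$. Let $Z$ contain each scout independently with probability $1/4$. The mechanism never samples these auxiliary variables.

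Let $p$ be the prices just after the offers of round $\ell$, and let $P\subseteq T_{\ell+1}$ be a candidate for the next batch. The table defines three vectors of virtual prices. The first does not depend on $P$. The other two are used only for $\ell<L$.

| agent $i$ in | $a^\ell_i$ | $a^\ell_i(P)$ | $b^\ell_i(P)$ |
|---|---|---|---|
| $P_\ell\cap N_\ell$ | $2\hat c_i+x_{\ell-1}\xi_i$ | $2\hat c_i+x_{\ell-1}\xi_i$ | $2x_\ell$ |
| $T_\ell\setminus P_\ell$ | $p_i+x_\ell$ | $p_i+x_\ell$ | $p_i+x_\ell$ |
| $T_{\ell+1}\setminus P$ | $p_i+x_{\ell-1}$ | $p_i+x_{\ell+1}$ | $p_i+x_{\ell+1}$ |
| $P$ | $p_i+x_{\ell-1}$ | $\infty$ | $\infty$ |
| $Z\cap N_{\ell+1}$ | $\infty$ | $\infty$ | $2\hat c_i+x_\ell\xi'_i$ |
| none of these | $\infty$ | $\infty$ | $\infty$ |

The vector $a^\ell$ measures progress. It prices the current batch according to its true costs, which the mechanism does not know. Other team members appear at their standing prices plus a surcharge. The vector $a^\ell(P)$ gives up the agents of $P$ and lowers the surcharge of their spared teammates. This reduction will pay for sparing them.

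The vector $b^\ell(P)$ involves only standing prices and the rounded costs of scouts. Hence the mechanism can compute the *estimate*
$$\Psi_\ell(P)=M^{Z,\xi'}_{1/(16x_\ell)}\big[\Phi(b^\ell(P))\big]. \tag{2}$$
This mean gives extra weight to unfavorable choices of $Z$. It therefore penalizes plans that depend on a few particular scouts, who cannot be hired.

An agent of $P_\ell\cap N_\ell$ has accepted all offers so far and has $p_i=x_\ell$. An agent of $P_\ell\setminus N_\ell$ has left. Consequently,
$$b^\ell_i(P)=p_i+x_\ell\qquad\text{for all }i\in T_\ell. \tag{3}$$

### 4.2 The Reference Process

The *history* $H_\ell=(G,T_0,T_1,P_1,\dots,P_\ell)$ determines the prices after round $\ell$. Let $\mathbb P$ denote the distribution generated by the mechanism. Let $\mathbb Q$ denote the *reference process*, in which every $P_\ell$ is an independent uniformly random subset of $T_\ell$. In both, the noise is independent of the history. Define
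$$D_\ell=\mathrm{KL}\big(\text{law of }H_\ell\text{ under }\mathbb P\ \big\|\ \text{law of }H_\ell\text{ under }\mathbb Q\big).$$
This quantity is finite, and $D_1=0$.

An agent's *record* consists of its noise variables and its membership in $G$, $Z$, the teams and the batches. Under $\mathbb Q$, the records of different agents are independent. With $P=P_{\ell+1}$, each virtual price of an agent depends only on that agent's record and fixed cost. Each agent belongs to any given batch with probability $1/8$, and to $Z$ with probability $1/8$.

The analysis of a round follows the chain
$$\Phi(a^\ell)\ \longrightarrow\ \Phi(a^\ell(P_{\ell+1}))\ \longrightarrow\ \Psi_\ell(P_{\ell+1})\ \longrightarrow\ \Phi(a^{\ell+1}).$$
Sections 5 and 6 bound exponential moments of the last two changes under $\mathbb Q$. Section 7 transfers these bounds to $\mathbb P$ and shows that the first change pays for the transfer.

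### 4.3 Two Comparison Inequalities

In both lemmas, $W$ is a finite set, $g:[0,\infty]^W\to\mathbb R$ is regular, $x>0$, and different coordinates are independent. The proofs are in Appendix B.

**Lemma 1.** *Let $Y_i$ be $\infty$ or $64x\xi_i$, each with probability $1/2$. Let $Y_i'$ be $2x$ or $x\xi'_i$, each with probability $1/2$. Then, for $\lambda=1/(8x)$,*
$$M_\lambda[g(Y')]\le M_{-\lambda}[g(Y)].$$

**Lemma 2.** *Let $G$ contain each element of $W$ with probability $4/5$, and let $Z$ contain each element of $G$ with probability $1/4$. Set $Y_i=x\xi_i$ for $i\notin G$ and $Y_i'=x\xi'_i$ for $i\in Z$. Set all other coordinates of $Y$ and $Y'$ to $\infty$. Then, for every $\lambda>0$,*
$$M_\lambda[g(Y)]\le M^G_{-\lambda}M^{Z,\xi'}_{2\lambda}[g(Y')].$$

## 5 First Step – From the Batch to the Scouts

We first show that the scouts can replace the cheap members of the current batch, provided that the batch itself remains available at price $2x_\ell$.

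**Lemma 3.** *For $1\le\ell<L$,*
$$\mathbb E_{\mathbb Q}\exp\left(\frac{\Psi_\ell(P_{\ell+1})-\Phi(a^\ell(P_{\ell+1}))}{16x_\ell}\right)\le1.$$

*Proof.* Write $a=a^\ell(P_{\ell+1})$, $b=b^\ell(P_{\ell+1})$ and $x=x_\ell$. The vector $a$ does not depend on $Z$ or $\xi'$. By (2), the expectation in the statement therefore equals
$$\mathbb E_{\mathbb Q}\exp\big((\Phi(b)-\Phi(a))/(16x)\big).$$

Let $W=(P_\ell\cup Z)\cap N_{\ell+1}$. Condition on $W$ and on the records of all agents outside $W$. Each agent of $W$ then lies in $P_\ell$ or in $Z$ with equal probability, independently of the others.

For $y\in[0,\infty]^W$, let $g(y)$ be the value of $\Phi$ at the vector that equals $2\hat c_i+y_i$ on $W$ and equals $b$ elsewhere. Under the conditioning, $g$ is a fixed regular function. For $i\in W$, define
$$(Y_i,Y_i')=\begin{cases}(64x\xi_i,\ 2x)&\text{if }i\in P_\ell,\\ (\infty,\ x\xi_i')&\text{if }i\in Z.\end{cases}$$
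On $W$, we have $a_i=2\hat c_i+Y_i$ and $b_i\le2\hat c_i+Y_i'$.

Outside $W$, the vectors $a$ and $b$ can differ only on $P_\ell\cap(N_\ell\setminus N_{\ell+1})$. There $\hat c_i=x$, so $a_i\ge2x=b_i$. By monotonicity, $\Phi(b)-\Phi(a)\le g(Y')-g(Y)$.

Lemma 1 and Fact 1(a) give $\mathbb E\exp\big((g(Y')-g(Y))/(16x)\big)\le1$. Averaging over the conditioning proves the claim. ∎

## 6 Second Step – From the Scouts to the Next Batch

Next we show that the new batch can replace the scouts.

**Lemma 4.** *For $1\le\ell<L$,*
$$\mathbb E_{\mathbb Q}\exp\left(\frac{\Phi(a^{\ell+1})-\Psi_\ell(P_{\ell+1})}{64x_\ell}\right)\le1.$$

*Proof.* Write $b=b^\ell(P_{\ell+1})$ and $x=x_\ell$, and let $W=(G\cup P_{\ell+1})\cap N_{\ell+1}$.

We claim that $a^{\ell+1}$ and $b$ agree outside $W$. Round $\ell+1$ changes no standing price outside $P_{\ell+1}$. On $T_\ell=T_{\ell+2}$, both vectors therefore equal $p_i+x$, by (3). On $T_{\ell+1}\setminus P_{\ell+1}$, both equal $p_i+x_{\ell+1}$. On $(G\cup P_{\ell+1})\setminus N_{\ell+1}$, both are infinite.

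Condition on $W$ and on the records outside $W$. Each agent of $W$ is then independently a scout with probability $\frac{1/2}{1/2+1/8}=\frac45$, and otherwise lies in $P_{\ell+1}$.

Define $g$ from $W$ and $b$ as in the previous proof. Let $Y,Y'$ be as in Lemma 2, for the sets $G\cap W$ and $Z\cap W$. With $\lambda=1/(32x)$, we have
$$\Phi(a^{\ell+1})=g(Y),\qquad\Psi_\ell(P_{\ell+1})=M^{Z,\xi'}_{2\lambda}[g(Y')].$$
Under the conditioning, Lemma 2 thus says that $M_\lambda[\Phi(a^{\ell+1})]\le M_{-\lambda}[\Psi_\ell(P_{\ell+1})]$. Apply Fact 1(a) and average over the conditioning. ∎

## 7 Third Step – Paying for the Bias

We now return to the actual mechanism and show that net cost plus a charge for the accumulated bias never increases.

**Lemma 5.** *The quantity $\mathbb E_{\mathbb P}\Phi(a^\ell)+82x_\ell D_\ell$ is non-increasing for $\ell=1,\dots,L$.*

*Proof.* Fix $\ell<L$, and write $x=x_\ell$ and $\Psi=\Psi_\ell(P_{\ell+1})$. Let $S^*$ be the first set, in a fixed order, that attains the minimum in $\Phi(a^\ell)$. It is a function of $(H_\ell,\xi)$. Put $s=\mathbb E_{\mathbb P}|S^*\cap T_{\ell+1}|$.

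For comparison, consider a process $\mathbb P'$ that knows which agents to spare. It draws $(H_\ell,\xi)$ as $\mathbb P$ does, and then takes $P_{\ell+1}$ to be a uniformly random subset of $T_{\ell+1}\setminus S^*$. This choice has relative entropy $|S^*\cap T_{\ell+1}|\ln2$ with respect to the uniform distribution $\nu$ on subsets of $T_{\ell+1}$. By the chain rule, the laws of $(H_{\ell+1},\xi)$ satisfy
$$\mathrm{KL}(\mathbb P'\|\mathbb Q)=D_\ell+s\ln2.$$

By Fact 1(b), for every history the mechanism's distribution of $P_{\ell+1}$ minimizes $\mathbb E_\mu\Psi+66x\,\mathrm{KL}(\mu\|\nu)$ over all distributions $\mu$. By the chain rule, its expected relative entropy with respect to $\nu$ is $D_{\ell+1}-D_\ell$. Comparing it with the choice of $\mathbb P'$ and averaging over $(H_\ell,\xi)$ gives
$$\mathbb E_{\mathbb P}\Psi+66x(D_{\ell+1}-D_\ell)\le\mathbb E_{\mathbb P'}\Psi+66xs\ln2. \tag{4}$$

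Lemma 3 and Fact 1(b) give
$$\mathbb E_{\mathbb P'}\Psi\le\mathbb E_{\mathbb P'}\Phi(a^\ell(P_{\ell+1}))+16x(D_\ell+s\ln2). \tag{5}$$

Under $\mathbb P'$, the set $S^*$ avoids $P_{\ell+1}$. In passing from $a^\ell$ to $a^\ell(P_{\ell+1})$, each member of $S^*\cap T_{\ell+1}$ becomes cheaper by $x_{\ell-1}-x_{\ell+1}\ge63x$. The other members of $S^*$ keep their virtual prices. Hence
$$\mathbb E_{\mathbb P'}\Phi(a^\ell(P_{\ell+1}))\le\mathbb E_{\mathbb P}\Phi(a^\ell)-63xs. \tag{6}$$

Finally, Lemma 4 and Fact 1(b) give
$$\mathbb E_{\mathbb P}\Phi(a^{\ell+1})\le\mathbb E_{\mathbb P}\Psi+64xD_{\ell+1}. \tag{7}$$

Adding (4)–(7), we obtain
$$\mathbb E_{\mathbb P}\Phi(a^{\ell+1})+2xD_{\ell+1}\le\mathbb E_{\mathbb P}\Phi(a^\ell)+82xD_\ell+(82\ln2-63)xs.$$
The lemma follows because $82\ln2<63$ and $82x_{\ell+1}\le2x$. ∎

*Proof of Proposition 1.* The final prices satisfy $p\le a^L$ in every coordinate. Indeed, $p_i=x_L=\hat c_i$ on $P_L\cap N_L$, and the other cases are immediate from the table. Since $D_1=0$ and $D_L\ge0$, Lemma 5 gives
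$$\mathbb E_{\mathbb P}\Phi(p)\le\mathbb E_{\mathbb P}\Phi(a^L)\le\mathbb E_{\mathbb P}\Phi(a^1).$$

The set $R=\{i\in P_1:\xi_i=0\}$ contains each agent independently with probability $1/16$, and $a^1=2\hat c$ on $R$. Therefore $\Phi(a^1)\le\min_{S\subseteq R}\big(2\hat c(S)-w(S)\big)$. Changing signs completes the proof. ∎

*Proof of Theorem 2.* Choose a positive $x_1\ge\max_Sw(S)$, and choose $L$ so that $x_L\le\varepsilon/(2n)$. Run SurplusClock and hire a set of maximum surplus.

A set $S\subseteq R$ that maximizes $w(S)-128c(S)$ has $128c(S)\le w(S)\le x_1$. So (1) applies to its members and gives $2\hat c(S)\le128c(S)+\varepsilon$. Now apply Proposition 1. ∎

## 8 Putting Everything Together and Enforcing the Budget

Let $f$ be subadditive. We may assume that $f$ is monotone and that the budget is the only constraint. To see this, let $\mathcal I$ be the downward-closed family of allowed sets, and replace $f(S)$ by $\max\{f(T):T\subseteq S,\ T\in\mathcal I\}$. This function is monotone and subadditive and has the same optimum. At the end, we hire the best allowed subset of the chosen set.

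Use the ladder with $x_1=B$ and $L=1+\lceil\log_{64}n\rceil$, so that $x_L\le B/n$. For $X\subseteq\mathcal N$, define
$$V(X)=\max\{f(S):S\subseteq X,\ \hat c(S)\le65B\}.$$

> **Mechanism 2: BudgetClock**
>
> 1. Offer $B$ to every agent, and let $\mathcal N'$ be the set of those who accept. Stop if it is empty.
> 2. With probability $1/1000$, hire the most valuable single agent of $\mathcal N'$ and stop.
> 3. Let $A$ be a uniformly random subset of $\mathcal N'$. Learn $\hat c$ on $A$ and set $V=V(A)$. Stop if $V=0$.
> 4. Run SurplusClock on $\mathcal N'\setminus A$ with $w(S)=260B\cdot\min\{1,f(S)/V\}$, obtaining prices $p$.
> 5. Hire a set $S\subseteq\mathcal N'\setminus A$ of maximum value subject to $p(S)\le B$.

*Proof of Theorem 1.* BudgetClock is a budget-feasible clock auction with at most $L+1$ offers per agent. We show that its ratio is at most $4\cdot10^5$.

If some agent of $\mathcal N'$ has value at least $\mathrm{OPT}/3$, step 2 earns at least $\mathrm{OPT}/3000$ in expectation. So assume that $\mathrm{OPT}>0$ and that every agent of $\mathcal N'$ has value below $\mathrm{OPT}/3$.

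*The estimate $V$.* Let $O$ be an optimal set. By (1), $\hat c(O)\le65B$. Let $O_1$ be a minimal subset of $O$ with value at least $\mathrm{OPT}/3$, and let $O_2=O\setminus O_1$. Subadditivity gives $f(O_1)\le2\,\mathrm{OPT}/3$, and hence $f(O_2)\ge\mathrm{OPT}/3$.

The set $A$ splits each $O_j$ into two parts. Condition on these unordered splits, and for each $j$ designate a part of value at least $\mathrm{OPT}/6$. The two designated parts lie on opposite sides with probability $1/2$. In that case, both $V(A)$ and $V(\mathcal N'\setminus A)$ are at least $\mathrm{OPT}/6$. By symmetry, with probability at least $1/4$,
$$V(\mathcal N'\setminus A)\ \ge\ V\ \ge\ \mathrm{OPT}/6. \tag{8}$$

*The surplus.* Fix a set $A$ satisfying (8). Then some $O'\subseteq\mathcal N'\setminus A$ has $w(O')=260B$ and $\hat c(O')\le65B$. The function $w$ is subadditive. Coloring $O'$ at random with $16$ colors therefore shows that $\mathbb E\,w(O'\cap R)\ge260B/16$. Also, $\mathbb E[2\hat c(O'\cap R)]\le130B/16$.

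Let $S$ maximize $w(S)-p(S)$. Proposition 1 gives $\mathbb E\,w(S)\ge130B/16$. Since $f(S)\ge V\,w(S)/(260B)$, we get $\mathbb E f(S)\ge V/32$.

*The budget.* We always have $p(S)\le w(S)\le260B$, and every finite price is at most $B$. Split $S$ into singletons, and repeatedly merge two groups whose combined price is at most $B$. At the end any two groups cost more than $B$ together, so there are at most $520$ groups. By subadditivity, one of them has value at least $f(S)/520$.

The expected value of the winners is therefore at least
$$\frac{999}{1000}\cdot\frac14\cdot\frac1{520}\cdot\frac1{32}\cdot\frac{\mathrm{OPT}}6\ \ge\ \frac{\mathrm{OPT}}{4\cdot10^5}.\qquad∎$$

## 9 Conclusions

For budget-feasible procurement with subadditive valuations, accept/reject responses are as powerful as bids up to a constant factor. A constant ratio requires $\Omega(\log n)$ offers per agent, and $O(\log n)$ suffice. The price search itself works for every set function. Subadditivity enters only in Section 8, to estimate the optimum and to handle thinning the market and splitting a solution.

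The main remaining question is whether a clock auction can attain a constant ratio with polynomially many demand queries. In our construction, both evaluating $\Psi_\ell$ and sampling the next batch are obstacles. It would also be interesting to find the best tradeoff between the sampling rate and the cost factor in Theorem 2.

# Appendix

## A Detailed Proof of Theorem 3

*The Instance.* Fix an integer $K\ge9\alpha$, and set
$$Q=(96K)^K,\qquad m=\Big\lfloor\frac{\log n}{4\log Q}\Big\rfloor,\qquad s_\ell=Q^{m+\ell},\qquad z_\ell=\frac B{m s_\ell}\quad(\ell\ge0).$$
For $1\le\ell\le m$, we have $n^{1/4}\le s_\ell\le n^{1/2}$, and $K$ divides $s_\ell$. Let $\delta=1/(5KQ^2\log Q)$. For large $n$, the number $k\le\delta\log n$ of offers allowed per agent satisfies $k\le m/(KQ^2)$. All $o(1)$ terms below are uniform in $\ell$ and in the auction.

Each agent $i$ draws an independent integer *level* $h_i\ge0$ with $\Pr[h_i\ge\ell]=Q^{-\ell}$, and has cost $z_{h_i}$.

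For each $\ell=1,\dots,m$, independently draw $(16K)^{s_\ell}$ sets, called *$\ell$-clusters*. Each contains each agent independently with probability $s_\ell Q^\ell/(Kn)$. Define
$$f_\ell(S)=\min\Big\{1,\ \max_{\ell\text{-cluster }C}\frac{|S\cap C|}{s_\ell}\Big\},\qquad f=\sum_{\ell=1}^mf_\ell.$$
The function $f_\ell$ is the maximum of $|S\cap C'|/s_\ell$ over subsets $C'$ of $\ell$-clusters with $|C'|\le s_\ell$. Hence $f$ is XOS. The auction may depend on all the clusters.

*Properties of the Clusters.* Fix $\ell$. Write $s=s_\ell$ and $U=\{i:h_i\in\{\ell-1,\ell\}\}$, and let "cluster" mean $\ell$-cluster. A binomial variable $X$ with mean at most $s/(KQ)$ satisfies
$$\Pr[X\ge s/K]\le(e/Q)^{s/K}\le(32K)^{-s}. \tag{9}$$
With probability $1-o(1)$, the following properties hold.

1. Some cluster contains $s$ agents of level at least $\ell$.
2. Every cluster contains at most $s/K$ agents of level above $\ell$.
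3. Every cluster contains at most $2sQ/K$ agents of $U$.
4. Every set of at most $nQ^{-\ell-1}$ agents shares $s/K$ or more agents with fewer than $n$ clusters.

For property 1, with probability $1-o(1)$ at least $nQ^{-\ell}/2$ agents have level at least $\ell$. Form $s$ disjoint groups of them, each of size at least $nQ^{-\ell}/(4s)$. A cluster meets each group independently with probability at least $1-e^{-1/(4K)}\ge1/(8K)$. So the probability that no cluster meets all groups is at most $\exp(-2^s)$.

Property 2 follows from (9) and a union bound. By Chernoff's bound, property 3 fails with probability at most $(16K)^se^{-sQ/(3K)}=o(1)$.

For property 4, take a union bound over the set and over the choice of $n$ clusters. By (9), the failure probability is at most $2^n(16K)^{sn}(32K)^{-sn}=o(1)$.

By property 1, value $1$ in $f_\ell$ can be bought at cost at most $sz_\ell=B/m$. Therefore
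$$\mathbb E[\mathrm{OPT}]\ge(1-o(1))m. \tag{10}$$

*Few Scales Are Probed Widely.* Fix an auction and its random seed, and treat simultaneous offers as sequential. An agent of $U$ is *probed* at scale $\ell$ if it receives an offer in $[z_\ell,z_{\ell-1})$.

Let $\pi_{i\ell}$ be the probability that $i$ receives an offer in this interval when its cost is replaced by $0$. The intervals are disjoint, so $\sum_\ell\pi_{i\ell}\le k$.

If $i\in U$, its run agrees with this modified run until its first offer below $z_{\ell-1}$. Since offers are non-increasing, that offer decides in both runs whether $i$ ever receives an offer in the interval. Thus $i$ is probed with probability $\Pr[i\in U]\,\pi_{i\ell}\le Q^{1-\ell}\pi_{i\ell}$.

Call scale $\ell$ *crowded* if more than $nQ^{-\ell-1}$ agents are probed at it. By Markov's inequality, the expected number of crowded scales is at most
$$\frac{Q^2}n\sum_{i,\ell}\pi_{i\ell}\le Q^2k\le m/K. \tag{11}$$

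*Other Scales Yield Little Value.* Fix $\ell$ again. Condition on all clusters of all scales, on $U$, and on the costs outside $U$. These determine whether properties 2–4 hold, and we assume that they do.

The events $h_i=\ell$, for $i\in U$, are now independent, each with probability $1/(Q+1)$. The auction learns about such an event only by probing $i$. Higher offers are always accepted, and lower offers are always rejected.

Call a cluster *heavy* once $s/K$ of its members have been probed. Consider the first $n$ clusters to become heavy, with ties broken in a fixed order. When one of them becomes heavy, the levels of its unprobed members in $U$ still have their original independent distribution. By property 3, at most $2s/K$ of these members have level $\ell$ in expectation. By Chernoff's bound, more than $4s/K$ do with probability at most $e^{-2s/(3K)}$. The probability that this happens for any of the $n$ clusters is $o(1)$.

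If scale $\ell$ is not crowded, property 4 shows that fewer than $n$ clusters ever become heavy. So, except with probability $o(1)$, either the scale is crowded or every cluster contains at most $5s/K$ probed agents of level $\ell$.

Let $S$ be the set of winners, and let $n_\ell$ count the winners paid at least $z_{\ell-1}$. Every other winner either has level above $\ell$, or has level $\ell$ and was probed. Unless scale $\ell$ is crowded or an event of probability $o(1)$ occurs, property 2 therefore gives
$$f_\ell(S)\le n_\ell/s_\ell+6/K. \tag{12}$$

Finally, $1/s_\ell=mz_{\ell-1}/(QB)$, and the numbers $z_\ell$ decrease geometrically. Budget feasibility gives
$$\sum_{\ell=1}^m\frac{n_\ell}{s_\ell}=\frac m{QB}\sum_{i\in S}\ \sum_{\substack{1\le\ell\le m\\ z_{\ell-1}\le p_i}}z_{\ell-1}\le\frac{2m\,p(S)}{QB}\le\frac mK.$$
Together with (11) and (12), this shows that $\mathbb Ef(S)\le(8/K+o(1))m$.

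If every choice of clusters admitted an $\alpha$-approximate auction, averaging would contradict (10) for large $n$, because $K\ge9\alpha$. ∎

## B Proofs Missing from Section 4.3

### B.1 The Proof of Lemma 1

First let $|W|=1$. Replacing $Y$ by $\min\{Y,2x\}$ can only decrease $g(Y)$, so it suffices to prove the inequality after this replacement.

Both $Y$ and $Y'$ now lie in $[0,2x]$ and have an atom of mass $1/4$ at $0$. On $(0,2x)$, the density of $Y'$ is $1/(8x)$ and the density of $Y$ is $1/(512x)$. The remaining mass of each is at $2x$.

Let $\Delta=g(2x)-g(0)$, so $0\le\Delta\le2x$. By regularity, $g(2x)-g(y)\ge\max\{\Delta-y,0\}$ on $[0,2x]$. Hence
$$\mathbb Eg(Y)-\mathbb Eg(Y')=\frac{63}{512x}\int_0^{2x}\big(g(2x)-g(y)\big)\,dy\ \ge\ \frac{63\Delta^2}{1024x}\ \ge\ \frac{\Delta^2}{32x}.$$

Both $g(Y)$ and $g(Y')$ take values in an interval of length $\Delta$. Hoeffding's lemma gives
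$$M_\lambda[g(Y')]\le\mathbb Eg(Y')+\frac{\lambda\Delta^2}8,\qquad M_{-\lambda}[g(Y)]\ge\mathbb Eg(Y)-\frac{\lambda\Delta^2}8.$$
Since $\lambda\Delta^2/4=\Delta^2/(32x)$, the one-dimensional claim follows.

For general $W$, we use induction, the empty case being trivial. Separate the first coordinate from the rest, which we denote by the subscript $r$. The function $y\mapsto M_\lambda[g(y,Y'_r)]$ is regular. The one-dimensional claim and then the induction hypothesis give
$$M^{Y'_1}_\lambda M^{Y'_r}_\lambda[g(Y'_1,Y'_r)]\le M^{Y_1}_{-\lambda}M^{Y'_r}_\lambda[g(Y_1,Y'_r)]\le M^{Y_1}_{-\lambda}M^{Y_r}_{-\lambda}[g(Y_1,Y_r)].\qquad∎$$

### B.2 The Proof of Lemma 2

First let $|W|=1$. Subtract a constant so that $g(\infty)=0$, and put $u=\mathbb E\,e^{\lambda g(x\xi)}\in(0,1]$. Then
$$\mathbb E\,e^{\lambda g(Y)}=\frac{4+u}5.$$

Let $J=M^{Z,\xi'}_{2\lambda}[g(Y')]$. If the element is outside $G$, then $J=0$. If it is in $G$, Jensen's inequality gives
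$$e^{2\lambda J}=\frac{3+\mathbb E\,e^{2\lambda g(x\xi')}}4\ge\frac{3+u^2}4.$$
Therefore
$$\mathbb E\,e^{\lambda g(Y)}\cdot\mathbb E\,e^{-\lambda J}\le\frac{4+u}5\cdot\frac15\Big(1+\frac8{\sqrt{3+u^2}}\Big).$$
The right side is at most $1$ exactly when $8(4+u)\le(21-u)\sqrt{3+u^2}$. This holds on $[0,1]$ because
$$(21-u)^2(3+u^2)-64(4+u)^2=(1-u)^2(299-40u+u^2)\ge0.$$

For general $W$, we again use induction. Generate $Z$ by giving every element an independent coin of bias $1/4$, and keeping the elements of $G$ whose coin succeeds. For a block $I$ of coordinates, define three operators:

- $\mathsf A_I$ takes $M_\lambda$ over the variables $Y_i$ with $i\in I$.
- $\mathsf B_I$ takes $M_{-\lambda}$ over the membership of these elements in $G$.
- $\mathsf C_I$ evaluates these coordinates at $Y'_i$ and takes $M_{2\lambda}$ over their coins and their noise $\xi'_i$.

Then
$$\mathsf A_1\mathsf A_r\,g\ \le\ \mathsf B_1\mathsf C_1\mathsf A_r\,g\ \le\ \mathsf B_1\mathsf C_1\mathsf B_r\mathsf C_r\,g\ \le\ \mathsf B_1\mathsf B_r\mathsf C_1\mathsf C_r\,g.$$
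The first inequality is the one-dimensional claim for the regular function $\mathsf A_rg$. The second is the induction hypothesis. The third is Fact 1(c), since $\mathsf C_1$ and $\mathsf B_r$ average over independent variables. The two ends of the chain are the two sides of Lemma 2. ∎
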